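\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Li}{{\rm Li}_2}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{ON THE ELECTROMAGNETIC CORRECTIONS TO\\
INCLUSIVE $B\to X_u\ell\nu$ DECAYS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
I compute in closed form the complete ${\cal O}(\alpha)$ correction to the
triple differential distribution of $b\to u\ell\bar\nu(\gamma)$, over the whole
phase space, for bare leptons and for leptons recombined with nearby photons.
In particular, I obtain the invariant mass spectrum and study the cut
$s_H<m_D^2$ used for the extraction of $V_{ub}$. At parton level, photon
emission moves between $1.0\%$ and $1.8\%$ of the muon events above this cut.
I also include the Fermi motion. At leading power, photons spoil the relation
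with $B\to X_s\gamma$ through a single non-perturbative function, which cancels
in $\Gamma(B^-)+2\Gamma(\bar B^0)$ in the flavour $SU(3)$ limit.
\end{abstract}

\section{General Framework}

The decay $B\to X_u\ell\nu$ is separated from the charm background by cuts on
the lepton energy, on $q^2$ or on the hadronic mass $s_H$. The rate with
arbitrary cuts follows from the triple differential distribution. This was
computed at ${\cal O}(\alpha_s)$ in \cite{DN}, where a convolution with the
shape function gave $(80\pm10)\%$ for the fraction of events with $s_H<m_D^2$;
see the review \cite{review}. The QCD calculation has since been carried to
${\cal O}(\alpha_s^2)$ \cite{Broggio} and ${\cal O}(\alpha_s^3)$ \cite{Chen},
and the factorized rates in the shape function region are also available at
three loops \cite{Fael}.

Much less is known about photons. They are usually included through the short
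distance logarithm of \cite{Sirlin} and the approximate radiation generated by
PHOTOS \cite{photos}. The closest work to the present one is \cite{Bigi}, where
the complete ${\cal O}(\alpha)$ matrix elements for $b\to ce\nu$ are given and
integrated numerically for the total width and the electron energy spectrum. I
know of no complete ${\cal O}(\alpha)$ result for the triple differential
$b\to u$ distribution or for its mass spectrum. These cannot be read off the QCD
ones, because the lepton is charged. A photon radiated by the lepton is counted
in the recoiling system and can push a signal event above $m_D^2$. The missing
distribution is given below in (\ref{main}), (\ref{R}) and (\ref{V}).

I set the pole mass $m_b=1$ and $m_u=0$. The lepton mass $m$ is kept only where
it survives as $m\to0$. The $b$ quark has momentum $v$, the photon has momentum
$k$, and the recoiling system has momentum $p=p_u+k=v-p_\ell-p_\nu$. The
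independent variables are those of \cite{DN},
\be
x=2v\cdot p_\ell\,,\qquad z=2v\cdot p\,,\qquad s=p^2\,,
\ee
and I abbreviate
\be
t=(p+p_\ell)^2=x+z-1\,,\quad w=2v\cdot p_\nu=1-t\,,\quad
a=2p\cdot p_\ell=t-s\,,\quad h=q^2=1-z+s\,.
\ee
The phase space is $0\le s\le t\le1$, $a\le x\le a/t$. The Born distribution is
$12\Gamma_0\,wt\,\delta(s)$, with $\Gamma_0=G_F^2m_b^5|V_{ub}|^2/192\pi^3$.

With $G_F$ taken from muon decay, the Standard Model rate at ${\cal O}(\alpha)$
equals the rate in the Fermi theory with photon propagator
$1/k^2-1/(k^2-M_W^2)$, multiplied by $1+(2\alpha/\pi)\ln(M_Z/M_W)$
\cite{Sirlin,Carrasco}. This factor is included by replacing the cutoff $M_W$
with $M_Z$. The regulator is four-dimensional, so one can use the Fierz
identities
\be
(\bar u\gamma^\mu P_Lb)(\bar\ell\gamma_\mu P_L\nu)
=(\bar\ell\gamma^\mu P_Lb)(\bar u\gamma_\mu P_L\nu)
\propto(\bar uP_R\ell^c)(\overline{\nu^c}P_Lb)\,.\label{fierz}
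\ee

Since $Q_b=Q_u+Q_\ell$, the correction is a quadratic form in two charges. A
basis for such forms is
\be
q_A=Q_bQ_u=-\tfrac29\,,\qquad q_B=Q_bQ_\ell=\tfrac13\,,\qquad
q_C=-Q_uQ_\ell=\tfrac23\,.
\ee
The coefficient of $q_A$, $q_B$ or $q_C$ is found by making the lepton, the $u$
quark or the $b$ quark neutral, respectively, and giving unit charge to the
other two. In each case one of the three forms in (\ref{fierz}) puts both
charged fields in the same current. This grouping by pairs is familiar from the
QCD corrections to non-leptonic decays \cite{ACMP}. I write
\be
\begin{aligned}
\frac{d^3\Gamma}{dx\,dz\,ds}&=12\Gamma_0\,\frac{\alpha}{4\pi}\sum_iq_i\,{\cal R}_i
&&(s>0)\,,\\
\int_0^{s_0}\!ds\,\frac{d^3\Gamma}{dx\,dz\,ds}&=12\Gamma_0
\Big[wt+\frac{\alpha}{4\pi}\sum_iq_i\,V_i(s_0)\Big]&&(s_0\to0)\,.
\end{aligned}\label{main}
\ee
The two lines together define the distribution. The ${\cal O}(\alpha_s)$ result
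of \cite{DN} is included by the shift $\alpha q_A\to\alpha q_A+C_F\alpha_s$. The
terms $B$ and $C$ are the ones that QCD does not supply.

\section{Inclusive $B\to X_u\ell\nu(\gamma)$ transition}

Let us start from real emission. Define $y=2p_u\cdot p_\ell$,
$\lambda=2p_\ell\cdot k=a-y$, $d=2v\cdot k$ and $s_{ij}=2p_i\cdot p_j$. In cases
$A$ and $B$, call 1 the charged and 2 the neutral particle of the pair $u,\ell$.
The Born amplitude is $\av{12}[\nu|u_b$, and its square summed over spins is
$wt$. For a photon of positive helicity I take $p_1$ as reference momentum, so
that only the $b$ quark radiates. For negative helicity I take
$v\cdot\epsilon=0$, so that only particle 1 radiates. Up to phases and a factor
$e$,
\be
A_+=\frac{\sqrt2\,\av{12}}{d\,\av{1k}}
\Big(\langle1|v|k][\nu|-\langle1|k|\nu][k|\Big)u_b\,,\qquad
A_-=\frac{\sqrt2\,\av{1k}\langle k|v(p_1+k)|2\rangle}{d\,s_{1k}}\,[\nu|u_b\,.
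\ee
Summing over the $b$ spin and using momentum conservation,
\be
|A_+|^2=2y\Big[\frac{y\,s_{2\nu}+s_{1\nu}}{d\,s_{1k}}-\frac{w-2s_{\nu k}}{d^2}\Big],
\qquad
|A_-|^2=2w\Big[\frac{y+s_{2k}-t\,s_{2\nu}}{d\,s_{1k}}-\frac{y}{d^2}\Big].
\ee
For the scalar current of case $C$, the two squared helicity amplitudes are
$2wy^2/s\lambda$ and $2wt^2/s\lambda$. When the lepton is charged one must add
the universal quasi-collinear term $-4m^2wt/\lambda^2$ \cite{CDT}. With
$s_{\ell\nu}=h$, $s_{u\nu}=1-d-y-h$ and $s_{\nu k}=d-s-\lambda$, the squared
matrix elements become
\begin{align}
R_A&=\frac{2}{sd}\big[(1-h)y(1-y)+w(a-ht)\big]-\frac{2y}{s}+\frac{4y}{d}
-\frac{4y(1-y)}{d^2}\,,\nonumber\\
R_B&=\frac{2x[wt+a(1-a)]}{\lambda d}+\frac{2(wt-a^2)}{\lambda}+2(y+a)
-\frac{4m^2wt}{\lambda^2}\nonumber\\
&\quad+\frac2d\big[y^2+(1+x)y-x(1-a)-w(1+t)\big]-\frac{4y(1-y)}{d^2}\,,
\label{unav}\\
R_C&=\frac{2w(t^2+y^2)}{s\lambda}-\frac{4m^2wt}{\lambda^2}\,.\nonumber
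\end{align}

The four-body phase space is the three-body one for $(p,p_\ell,p_\nu)$, which is
flat in $x$ and $z$, times $ds/16\pi^2$, times the average over the photon
direction in the rest frame of $p$. Hence ${\cal R}_i=\av{R_i}$. In that frame,
let $\xi$ and $\eta$ be the values of $\sin^2(\theta/2)$ for the angles that the
photon and the lepton form with $v$. With $r=\sqrt{z^2-4s}$,
\be
\begin{gathered}
d=\tfrac12(z-r)+r\xi\,,\qquad sx/a=\tfrac12(z-r)+r\eta\,,\\
\lambda/a=\xi(1-\eta)+\eta(1-\xi)-2\sqrt{\xi(1-\xi)\eta(1-\eta)}\,\cos\phi\,.
\end{gathered}
\ee
The averages over $\phi$ of $y$ and $y^2$ are therefore $c_0+c_1d$ and
$(c_0+c_1d)^2+2c_2(zd-d^2-s)$, where
\be
c_1=\frac{2sx-az}{r^2}\,,\qquad c_0=\frac{a-c_1z}{2}\,,\qquad
c_2=\frac{s(axz-a^2-sx^2)}{r^4}\,.
\ee
Integrating over $\xi$ gives $\av y=a/2$, $\av{1/d^2}=1/s$ and, for
$Y_{ij}=\av{y^i/d^j}$,
\be
\begin{gathered}
J\equiv\av{1/d}=\frac1r\ln\frac{z+r}{z-r}\,,\qquad
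Y_{11}=c_0J+c_1\,,\qquad Y_{12}=\frac{c_0}{s}+c_1J\,,\\
Y_{21}=c_0^2J+2c_0c_1+\tfrac12c_1^2z+c_2(z-2sJ)\,,\qquad
Y_{22}=\frac{c_0^2}{s}+2c_0c_1J+c_1^2+2c_2(zJ-2)\,.
\end{gathered}
\ee
The collinear terms need the lepton mass. If $\beta$ is the lepton velocity in
this frame and $\chi$ its angle with the photon, then
$\lambda=a(1-\beta\cos\chi)/2$ and $1-\beta^2=4sm^2/a^2$. It follows that
\be
\Big\langle\frac1\lambda\Big\rangle=\frac{L_a}{a}\,,\quad
\Big\langle\frac{m^2}{\lambda^2}\Big\rangle=\frac1s\,,\quad
\Big\langle\frac1{\lambda d}\Big\rangle=\frac{L_x}{sx}\,,\qquad
L_a=\ln\frac{a^2}{sm^2}\,,\quad L_x=\ln\frac{x^2}{m^2}\,.
\ee
For the third average, subtract from $1/d$ its collinear value $a/sx$. The
remainder is finite for $m=0$, where the average of $1/\lambda$ over $\phi$ is
$1/(a|\xi-\eta|)$, and it contributes $\ln(sx^2/a^2)/sx$. The result for real
emission is
\begin{align}
{\cal R}_A&=\frac2s\big[(1-h)(Y_{11}-Y_{21})+w(a-ht)J\big]-\frac as
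+4(Y_{11}-Y_{12}+Y_{22})\,,\nonumber\\
{\cal R}_B&=\Big\{\frac{2[wt+a(1-a)]}{s}L_x+\frac{2(wt-a^2)}{a}L_a\Big\}
+\Big\{3a-\frac{4wt}{s}\Big\}\nonumber\\
&\quad+\Big\{2Y_{21}+2(1+x)Y_{11}-2\big[x(1-a)+w(1+t)\big]J\Big\}
+\Big\{4Y_{22}-4Y_{12}\Big\}\,,\label{R}\\
{\cal R}_C&=\frac{2w}{s}\Big[\frac{t^2+a^2}{a}L_a-\frac32a-2t\Big]\,.\nonumber
\end{align}

The functions $V_i$ collect virtual photons and real photons with
$2p_u\cdot k<s_0$. For $s_0\to0$ they are sums of hard, collinear and soft
terms, all but one of which are known. I quote these in the $\overline{\rm MS}$
scheme, as corrections relative to the Born rate in units of $\alpha/4\pi$:
\begin{align}
H_V(x_1)&=-4\ln^2\frac{x_1}{\mu}+10\ln\frac{x_1}{\mu}-4\ln x_1-\frac2w\ln x_1
-4\Li(1-x_1)-\frac{\pi^2}{6}-12\,,\nonumber\\
H_S&=-2\ln^2\frac{t}{\mu^2}+\frac{7\pi^2}{3}-4\,,\nonumber\\
j&=2\ln^2\frac{s_0}{\mu^2}-3\ln\frac{s_0}{\mu^2}+7-\pi^2\,,\qquad
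g(\omega)=-4\ln^2\frac\omega\mu-4\ln\frac\omega\mu-\frac{\pi^2}{6}\,,\\
Z&=\ln^2\frac{m^2}{\mu^2}-\ln\frac{m^2}{\mu^2}+4+\frac{\pi^2}{6}\,.\nonumber
\end{align}
Here $x_i=2v\cdot p_i$, and $H_V$ is the heavy-to-light hard term
$H_{u1}+(1-x_2)H_{u3}/w$ of \cite{BLNP}. $H_S$ comes from the massless scalar
form factor \cite{scalar}, $j$ is the integrated jet function \cite{BLNP,BM},
and $Z$ restores the mass of one energetic fermion \cite{mass}. The function $g$
is the integrated soft function for a light-like line $n$ and a massive line
$v'$, with $n\cdot v'=1$ and $n\cdot k<\omega$ \cite{BLNP,BM}. Our cut
corresponds to $\omega=s_0/(2p_u\cdot v')$, which is $s_0/z$ for the $b$ quark
and $s_0m/t$ for the lepton.

The cutoff is converted to $\overline{\rm MS}$ by subtracting the graphs with a
photon of mass $M_Z$ at zero external momenta. In $4-2\epsilon$ dimensions, with
$\ell_Z=1/\epsilon+\ln(\mu^2/M_Z^2)$, the wave function renormalization gives
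$-\ell_Z+\frac12$, the vector vertex $\ell_Z-\frac12$, and the scalar vertex
$4\ell_Z+2$. Thus the vector currents are unchanged, while the rate in case $C$
acquires the term $6\ln(M_Z^2/\mu^2)-5$.

The remaining ingredient is the soft term of case $B$. There the radiating pair
is $(b,\ell)$, but the cut refers to the direction of the $u$ quark. In the $b$
rest frame, let $\xi_\ell$ and $\xi_u$ be the values of $\sin^2(\theta/2)$ for
the angles of the photon with the lepton and with the $u$ quark. The cut reads
$2k_0<s_0/z\xi_u$. Integrating over $k_0$ in $4-2\epsilon$ dimensions and
dropping the pole,
\be
g_B=4\Big\langle W\Big[\ln\frac{s_0}{z\mu\xi_u}
+\frac12\ln\big(\xi_\ell(1-\xi_\ell)\big)\Big]\Big\rangle,\qquad
W=\frac{1}{\xi_\ell+m^2/x^2}-1-\frac{m^2/x^2}{(\xi_\ell+m^2/x^2)^2}\,,
\ee
where $W$ is the eikonal factor and the average is over directions in this
frame. With $\kappa=t/xz$, the azimuthal average of $\ln\xi_u$ about the lepton
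is $\ln[\max(\xi_\ell,\kappa)(1-\min(\xi_\ell,\kappa))]$. Then
\be
\begin{gathered}
\av W=L_x-2\,,\qquad
\av{W\ln(\xi_\ell(1-\xi_\ell))}=-\tfrac12L_x^2+L_x+2-\tfrac{\pi^2}{3}\,,\\
\av{W\ln\xi_u}=(L_x-1)\ln\kappa-\Li(1-1/\kappa)+1-\tfrac{\pi^2}{6}\,.
\end{gathered}
\ee

Altogether,
\be
\begin{gathered}
\frac{V_A}{wt}=H_V(z)+j+g\Big(\frac{s_0}{z}\Big)\,,\qquad
\frac{V_B}{wt}=H_V(x)+Z+g_B\,,\\
\frac{V_C}{wt}=H_S+6\ln\frac{M_Z^2}{\mu^2}-5+j+Z+g\Big(\frac{s_0m}{t}\Big)\,.
\end{gathered}
\ee
The scale $\mu$ cancels in each sum. With $\sigma=\ln s_0$, $\delta=\ln(s_0/t)$
and $L_t=\ln(t/m^2)$,
\begin{align}
V_A&=wt\Big[-2\sigma^2+(8\ln z-7)\sigma-8\ln^2z+10\ln z-4\Li(1-z)
-\frac{4\pi^2}{3}-5\Big]-2t\ln z\,,\nonumber\\
V_B&=wt\Big[4(L_x-2)\delta+3L_x+4\ln\frac zt-4\Li(1-x)
+4\Li\Big(-\frac{(1-x)(1-z)}{t}\Big)-8\Big]-2t\ln x\,,\nonumber\\
V_C&=wt\Big[-2\delta^2+(4L_t-7)\delta+3L_t+6\ln\frac{M_Z^2}{t}
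+\frac{4\pi^2}{3}+2\Big]\,.\label{V}
\end{align}
As required, $dV_i/ds_0$ matches the small-$s$ limit of ${\cal R}_i$, and $V_A$
reproduces the singular terms of \cite{DN}.

Electrons are usually recombined with the photons lying within an angle $R$ of
them. I consider $m/E_\ell\ll R\ll1$ in the $B$ rest frame. At a small angle
$\theta$ one has $\lambda=(s/a)(m^2+x^2\theta^2/4)$, the angular measure is
$d\lambda/a$, and $\sum q_iR_i\to2w(t^2+a^2)/s\lambda-4m^2wt/\lambda^2$. The
photons inside the cone therefore contribute
\be
{\cal R}_{\rm cone}=\frac{2w}{s}\Big[\frac{t^2+a^2}{a}L_R-2t\Big]\,,\qquad
L_R=\ln\frac{x^2R^2}{4m^2}\,,\label{cone}
\ee
which must be subtracted from $\sum q_i{\cal R}_i$. These events reappear at
$s=0$, with the same $t$ and with a bare lepton carrying the fraction
$\zeta=a/t$ of the recombined energy. Accordingly one adds to $\sum q_iV_i$
\be
2wt\int_0^{1-s_0/t}\!d\zeta\,\frac{(1+\zeta^2)(L_R+2\ln\zeta)-2\zeta}{1-\zeta}
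=wt\Big[-(4\delta+3)L_R+4\delta+9-\frac{4\pi^2}{3}\Big]\,.\label{coneV}
\ee
After these two changes the lepton mass drops out at every point of the phase
space.

\section{Hadronic invariant mass distribution}

For $s>0$ let us write
\be
\frac{d\Gamma}{ds}=\Gamma_0\,\frac{\alpha}{4\pi}\,\frac1s\sum_iq_iM_i(s)\,,\qquad
M_i=12s\int dx\,dz\,{\cal R}_i\,.
\ee
The terms in (\ref{R}) without $J$ or $Y_{ij}$ are integrated at fixed $t$,
using $\int dx=aw/t$ and $\int dx\ln x=(a/t)[w(\ln a-1)-\ln t]$. The only
non-elementary integral left is
\be
\int_s^1\frac{dt}{t}\ln(t-s)=-\ln s\ln(1-s)-\Li(1-s)-\tfrac12\ln^2s\,.
\ee
For the other terms it is simpler to return to (\ref{unav}) and average first
over the lepton direction in the $q$ rest frame, where $p_\ell^\mu\to q^\mu/2$
and $p_\ell^\mu p_\ell^\nu\to q^\mu q^\nu/3-hg^{\mu\nu}/12$. The remaining
measure is flat in $d\in[s,1]$ and in $2q\cdot p_u\in[s(1-d)/d,\,1-d]$, with
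$h=1-d-2q\cdot p_u$. The integrand is a polynomial divided by a power of $d$.

With $L=\ln(m_b^2/m^2)$, define
\be
\begin{gathered}
P(s)=1-4s-3s^2+8s^3-2s^4-6s^2\ln s\,,\\
D(s)=4P(s)\,[L+2\ln(1-s)]-48s^2\Li(1-s)\,.
\end{gathered}
\ee
The four braces in ${\cal R}_B$ contribute to $M_B$, in order,
\be
\begin{aligned}
&D-4s(1+12s+11s^2-4s^3)\ln s-\tfrac23(5+32s-48s^2+28s^3-17s^4)\,,\\
&-36s^3\ln s-4+22s-60s^2+34s^3+8s^4\,,\\
&\tfrac43s(16+63s+36s^2-8s^3)\ln s+\tfrac29s(250+189s-486s^2+47s^3)\,,\\
&-8s\ln s-4+\tfrac43s+4s^3-\tfrac43s^4\,.
\end{aligned}
\ee
The three spectra are
\begin{align}
M_A&=-\tfrac43(3+5s-9s^2+2s^4)\ln s-\tfrac19(1-s)(93-41s-95s^2+55s^3)\,,\nonumber\\
M_B&=D+\tfrac43s(7+27s-24s^2+4s^3)\ln s-\tfrac29(1-s)(51-208s-271s^2+128s^3)\,,\\
M_C&=D-4(1-4s-12s^2+8s^3-2s^4)\ln s-\tfrac13(1-s)(47-177s-201s^2+79s^3)\,.\nonumber
\end{align}
$M_A$ coincides with the QCD spectrum, eq.~(4.10) of \cite{DN}. For the physical
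charges,
\be
\begin{aligned}
M\equiv\sum_iq_iM_i=D&-\tfrac{4}{27}(12-103s-279s^2+216s^3-52s^4)\ln s\\
&-\tfrac{2}{81}(1-s)(483-2176s-2527s^2+1040s^3)\,.
\end{aligned}\label{spec}
\ee
For recombined leptons, the same integration applied to (\ref{cone}) amounts to
the replacement
\be
D\to4P\ln\frac{4}{R^2}+32s^3\ln s+\tfrac23(1-s)(11-5s-89s^2+59s^3)\,.\label{dress}
\ee

The total widths provide a strong test, since real and virtual terms were
obtained independently. Denote by a bar the average with the Born weight $12wt$,
which is symmetric in $x$ and $z$. One needs
\be
\begin{gathered}
\overline{\ln t}=-\tfrac{13}{12}\,,\quad\overline{\ln^2t}=\tfrac{115}{72}\,,\quad
\overline{\ln x}=-\tfrac5{12}\,,\quad\overline{\ln^2x}=\tfrac{23}{72}\,,\quad
\overline{\ln x\ln t}=\tfrac{41}{72}\,,\\
\overline{w^{-1}\ln x}=-\tfrac23\,,\quad
\overline{\Li(1-x)}=\tfrac{\pi^2}{6}-\tfrac{187}{144}\,,\quad
\overline{\Li(1-1/\kappa)}=-\tfrac{43}{144}\,.
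\end{gathered}\label{bars}
\ee
For the last one, the average over $x$ at fixed $t$ is
$-\frac12\ln^2t-2\frac{1+t}{1-t}\ln t-4$. The integrals $K_i=12\int dx\,dz\,V_i$
are then
\begin{align}
K_A&=-2\sigma^2-\tfrac{31}{3}\sigma-\tfrac{187}{36}-2\pi^2\,,\nonumber\\
K_B&=\big(4L-\tfrac{34}{3}\big)\sigma+\tfrac{22}{3}L-\tfrac{283}{18}
-\tfrac{2\pi^2}{3}\,,\label{K}\\
K_C&=-2\sigma^2+\big(4L-\tfrac{47}{3}\big)\sigma+\tfrac{22}{3}L-\tfrac{143}{12}
+\tfrac{4\pi^2}{3}+6\ln M_Z^2\,.\nonumber
\end{align}
The integrals $\int_{s_0}^1ds\,M_i/s$ cancel all the terms with $\sigma$ or $L$.
Their constant parts are $\frac{637}{36}$, $\frac{254}{9}-\frac{4\pi^2}{3}$ and
$\frac{365}{12}-\frac{4\pi^2}{3}$, respectively.

In both cases $A$ and $B$ the sum is $\frac{25}{2}-2\pi^2$, the known correction
to the muon lifetime \cite{KS}. In case $C$ it is $\frac{37}{2}+6\ln M_Z^2$.
This equals $17-5+6\,\overline{\ln(M_Z^2/t)}$, where 17 is the known correction
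to the decay of a scalar with $\overline{\rm MS}$ coupling at $\mu^2=t$
\cite{BL}. Likewise, the changes (\ref{coneV}) and (\ref{dress}) contribute the
opposite constants $\pm(\frac{367}{18}-\frac{4\pi^2}{3})$ and leave the width
unchanged. The width that normalizes the event fractions is thus
\be
\Gamma=\Gamma_0\Big[1+\frac\alpha\pi\Big(\ln\frac{M_Z^2}{m_b^2}+\frac{247}{72}
-\frac{\pi^2}{18}\Big)\Big]\,.\label{tot}
\ee
The constant adds $0.67\%$ to the logarithm of \cite{Sirlin}.

Let us now impose the cut. In the parton model
$s_H=m_b^2s+m_b\bar\Lambda z+\bar\Lambda^2$, with $\bar\Lambda=m_B-m_b$. Since
$2\sqrt s\le z\le1+s$, the condition $s_H<m_D^2$ is implied by $s<s_-$ and
implies $s<s_+$, where
\be
s_-=\frac{m_D^2-\bar\Lambda m_B}{m_bm_B}\,,\qquad
s_+=\frac{(m_D-\bar\Lambda)^2}{m_b^2}\,.
\ee
For $s_->0$, only real photons can make an event fail the cut, and their rate is
positive. The lost fraction $f$ therefore satisfies
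\be
\frac{\alpha}{4\pi}E(s_+)\le f\le\frac{\alpha}{4\pi}E(s_-)\,,\qquad
E(s_0)=\int_{s_0}^1\frac{ds}{s}\,M(s)\,.
\ee
Its exact value is the integral of (\ref{R}) over $s_H>m_D^2$.

I take $m_b=4.8$~GeV, $\bar\Lambda=0.48$~GeV, $m_D^2=3.49$~GeV$^2$ and
$\alpha=1/137$, so that $s_-=0.0377$ and $s_+=0.0836$. Subtracting from
(\ref{tot}) the rate below $s_0$, obtained from (\ref{K}) and the expansion of
(\ref{spec}) in $s$, gives
\begin{center}
\begin{tabular}{l|c|c|c}
 & $E(s_+)$ & $E(s_-)$ & $f$\\ \hline
muons & $3.72L-11.3$ & $6.33L-16.5$ & $(1.0\div1.8)\%$\\
bare electrons & $3.72L-11.3$ & $6.33L-16.5$ & $(3.3\div5.8)\%$\\
electrons, $R=0.05$ & $3.72\ln(4/R^2)-0.1$ & $6.33\ln(4/R^2)+0.4$ & $(1.6\div2.7)\%$
\end{tabular}
\end{center}
These numbers contain neither gluon emission nor Fermi motion. In all three
cases the loss exceeds the constant gain in (\ref{tot}).

\section{Fermi motion and $B\to X_s\gamma$}

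Most events with $s_H<m_D^2$ have $P_+=E_H-|\vec P_H|$ of order $\Lambda_{QCD}$,
with $s_H\simeq zm_bP_+$. I take as given the leading power factorization of the
rate in this region into hard, jet and soft functions \cite{Korch,BLNP,BM}, and
ask how photons modify the soft function. For a generic lepton direction, an
energetic photon emitted along the lepton would give $P_+\gg\Lambda_{QCD}$. A
bare lepton thus enters only through the virtual factor $Z$ and a Wilson line,
as charged particles do in exclusive decays \cite{BBTV}.

Let $n$ be the light-like jet direction. Using $Q_u=Q_b-Q_\ell$, the Fourier
transform of the soft function is
\be
\tilde S(\tau)=\frac{1}{2m_B}\Big\langle\bar B\Big|\,\bar b_v(\tau n)\,[\tau n,0]\,
b_v(0)\,\exp\Big(ieQ_\ell\oint_{\cal C}dx\cdot A\Big)\Big|\bar B\Big\rangle\,.
\label{soft}
\ee
The segment $[\tau n,0]$ carries colour and the charge $Q_b$. The contour
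${\cal C}$ goes from 0 to infinity along $p_\ell$ in the amplitude, returns to
$\tau n$ in the conjugate amplitude, and closes along $n$. Without the last
factor, (\ref{soft}) is the soft function of $B\to X_s\gamma$, because
$Q_s=Q_b$.

The coupling of the static quark to photons is also an abelian Wilson line. At
order $e^2$ there is a single photon propagator, and there are three
possibilities.

(i) Both ends lie on Wilson lines. The result is a number multiplying the QCD
matrix element, to all orders in the soft strong interaction. This number is the
partonic soft term computed above, and the product in $\tau$ space is a
convolution in $P_+$.

(ii) At least one end lies on the electromagnetic current of the light quarks,
and none lies on ${\cal C}$. These terms are the same as in $B\to X_s\gamma$ for
the same meson. I include them in the shape function $F(k)$, defined as in
\cite{LST} by removing the partonic soft function from that of the radiative
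decay.

(iii) One end lies on ${\cal C}$ and the other on the light quark current. This
defines a new function $\delta F(k,\theta)$ of order $\alpha$, where $\theta$ is
the angle between the lepton and the jet.

Restoring $m_b$, one obtains at leading power
\be
\frac{d^2\Gamma(P_+<\Delta)}{dx\,dz}=12\Gamma_0\int_0^\Delta dk\,
\Big\{F(k)\Big[wt+\frac{C_F\alpha_s}{4\pi}V_A+\frac{\alpha}{4\pi}\sum_iq_iV_i\Big]
+wt\,\delta F(k,\theta)\Big\}\,,\label{conv}
\ee
with the $V_i$ evaluated at $s_0=z(\Delta-k)/m_b$ and with terms of order
$\alpha_s^2$ and $\alpha\alpha_s$ omitted. The cut $s_H<m_D^2$ corresponds to
$\Delta=m_D^2/zm_b$.

For a fixed $\Delta$, the integrals over $x$ and $z$ follow from (\ref{bars})
and $\overline{\ln x\ln z}=\frac{121}{24}-\frac{\pi^2}{2}$. With
$\hat\sigma=\ln[(\Delta-k)/m_b]$,
\be
12\int dx\,dz\sum_iq_iV_i=-\frac89\hat\sigma^2+\Big(4L-\frac{302}{27}\Big)\hat\sigma
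+\frac{17}{3}L+\frac{973}{162}-\frac{2\pi^2}{9}+4\ln\frac{M_Z^2}{m_b^2}\,.
\ee
The same $F$ can be extracted from the photon spectrum of $B\to X_s\gamma$. Up
to a constant, the kernel there is $j+g$ at $z=1$, that is
$-2\hat\sigma^2-7\hat\sigma$, multiplied by $(C_F\alpha_s+Q_b^2\alpha)/4\pi$.

The function $\delta F$ is not calculable in perturbation theory, but it has two
useful properties. First, ${\cal C}$ collapses at $\tau=0$, so $\delta F$ has
zero norm. Second, $\delta F$ is linear in the light quark current, which is a
flavour octet and a $U$-spin singlet, while the rest of (\ref{soft}) is a
flavour singlet. In the $SU(3)$ limit its sum over $B^-$, $\bar B^0$ and
$\bar B_s$ vanishes, and the last two values are equal. Hence
\be
\delta F_{B^-}+2\,\delta F_{\bar B^0}=0\,.
\ee
The same flavour argument has been used for resolved photons in
$B\to X_s\gamma$ \cite{Misiak}. If both decays are measured in the combination
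$\Gamma(B^-)+2\Gamma(\bar B^0)$, the leading power ${\cal O}(\alpha)$ correction
is given by (\ref{conv}) with no new hadronic input, up to $SU(3)$ breaking in
$\delta F$.

I have not computed the ${\cal O}(\alpha\alpha_s)$ and
${\cal O}(\alpha\Lambda_{QCD}/m_b)$ terms, nor resummed the lepton mass
logarithms, which are sizeable for bare electrons. Moreover, published partial
rates already correct for part of the radiation through PHOTOS, so the fractions
found above are not shifts to be applied directly to $V_{ub}$. That step
requires reweighting the experimental simulations, for which (\ref{R}) and
(\ref{V}) provide the complete ${\cal O}(\alpha)$ partonic input.

\begin{thebibliography}{99}
\bibitem{DN} F.~De Fazio and M.~Neubert, JHEP 06 (1999) 017, hep-ph/9905351.
\bibitem{review} F.~De Fazio, \emph{On inclusive $B$ decays}, arXiv preprint
(October 2002).
\bibitem{Broggio} A.~Broggio, B.~Capdevila, A.~Ferroglia and P.~Gambino,
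arXiv:2601.15447.
\bibitem{Chen} L.~Chen, X.~Chen, X.~Guan and Y.-Q.~Ma, arXiv:2602.11537 and
arXiv:2602.11879.
\bibitem{Fael} M.~Fael, T.~Huber, F.~Lange, J.~M\"uller, K.~Sch\"onwald and
M.~Steinhauser, arXiv:2608.28172.
\bibitem{Sirlin} A.~Sirlin, Nucl. Phys. B196 (1982) 83.
\bibitem{photos} E.~Barberio and Z.~Was, Comput. Phys. Commun. 79 (1994) 291.
\bibitem{Bigi} D.~Bigi, M.~Bordone, P.~Gambino, U.~Haisch and A.~Piccione,
arXiv:2309.02849.
\bibitem{Carrasco} N.~Carrasco et al., arXiv:1502.00257, Sec.~II.
\bibitem{ACMP} G.~Altarelli, G.~Curci, G.~Martinelli and S.~Petrarca,
Nucl. Phys. B187 (1981) 461.
\bibitem{CDT} S.~Catani, S.~Dittmaier and Z.~Tr\'ocs\'anyi, hep-ph/0011222.
\bibitem{BLNP} S.~W.~Bosch, B.~O.~Lange, M.~Neubert and G.~Paz, hep-ph/0402094;
B.~O.~Lange, M.~Neubert and G.~Paz, hep-ph/0504071.
\bibitem{scalar} T.~Gehrmann and D.~Kara, arXiv:1407.8114.
\bibitem{BM} C.~W.~Bauer and A.~V.~Manohar, hep-ph/0312109.
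\bibitem{mass} A.~Mitov and S.~Moch, hep-ph/0612149; T.~Becher and K.~Melnikov,
arXiv:0704.3582.
\bibitem{KS} T.~Kinoshita and A.~Sirlin, Phys. Rev. 113 (1959) 1652.
\bibitem{BL} E.~Braaten and J.~P.~Leveille, Phys. Rev. D22 (1980) 715.
\bibitem{Korch} G.~P.~Korchemsky and G.~Sterman, hep-ph/9407344.
\bibitem{BBTV} M.~Beneke, P.~B\"oer, J.-N.~Toelstede and K.~K.~Vos,
arXiv:2008.10615.
\bibitem{LST} Z.~Ligeti, I.~W.~Stewart and F.~J.~Tackmann, arXiv:0807.1926.
\bibitem{Misiak} M.~Misiak, arXiv:0911.1651; M.~Benzke, S.~J.~Lee, M.~Neubert
and G.~Paz, arXiv:1003.5012.
\end{thebibliography}
\end{document}
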